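\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{{\rm i}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Stacks of Scherk surfaces]{Stacks of Doubly Periodic Scherk Surfaces:\\ a Short Proof of the Chen--Wu Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Chen and Wu states that a minimal surface close to a vertical stack of doubly periodic Scherk surfaces is a Scherk surface, a Karcher--Meeks--Rosenberg example or a Meeks surface, unless the limit lattice is triangular. We give a short proof. A parity argument for Jacobi fields shows that the surface is invariant under a half-period. A residue count then shows that its Weierstrass data come from the square root of a polynomial in the Gauss map. We open no nodes, solve no period problem and need no non-degeneracy condition. The stack may be finite, periodic or neither.
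\end{abstract}

\maketitle

\section{Introduction}

Our aim is a short proof that stacking doubly periodic Scherk surfaces yields no new minimal surface, unless the horizontal lattice is triangular.

Let $\bT_1,\bT_2$ be independent unit vectors in $\R^2$. Up to translation and scaling, a \emph{Scherk surface} is the minimal surface
\begin{equation}\label{eq:scherk}
  \sS=\{(s\bT_1+t\bT_2,\,x_3)\mid e^{x_3}\cos t=\cos s\}
\end{equation}
in $\T^2\times\R$, where $\T^2=\R^2/\langle 2\pi\bT_1,2\pi\bT_2\rangle$. As in~\cite{chenwu}, we always take the quotient by this lattice and not by a sublattice. So $\sS$ has genus $0$, two upward ends parallel to $\bT_1$, and two downward ends parallel to $\bT_2$.

Two classical families can degenerate to stacks of Scherk surfaces. The Karcher--Meeks--Rosenberg (KMR) examples~\cite{karcher,meeksrosenberg,prt} are doubly periodic, of genus $1$, with four parallel ends. The Meeks surfaces~\cite{meeks} are triply periodic, of genus $3$. The main theorem of Chen and Wu~\cite[Theorem~1]{chenwu} says that there is essentially nothing else.

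\begin{theorem}\label{thm:main}
Let $\Gamma_\varepsilon$, $\varepsilon>0$, be lattices in $\R^2$ that converge to a lattice $\Gamma_0$ as $\varepsilon\to0$. Let $\sM_\varepsilon\subset(\R^2/\Gamma_\varepsilon)\times\R$ be connected, properly embedded minimal surfaces with the following property.
\begin{itemize}
\item[(H)] For all sequences $\varepsilon_i\to0$ and $H_i\in\R$, a subsequence of $\sM_{\varepsilon_i}-(0,0,H_i/\varepsilon_i^2)$ converges, smoothly on compact sets, to a Scherk surface or to a pair of vertical planes in $(\R^2/\Gamma_0)\times\R$.
\end{itemize}
Then either $\Gamma_0$ is triangular or, for all small $\varepsilon$, the surface $\sM_\varepsilon$ is a Scherk surface, a KMR example or a Meeks surface.
\end{theorem}

\begin{remark}
In~\cite{chenwu} the hypothesis is worded ``for any $H\in\R$''. Property~(H) makes explicit that $H$ may vary with $\varepsilon$, as it does in the families described there, whose Scherk pieces lie at heights $H_k(\varepsilon)$. This reading is necessary. Take Karcher's genus-one surface with orthogonal ends (see~\cite{weberwolf}) and raise it by $1/\varepsilon$. Then every constant $H$ gives a pair of planes in the limit, but the conclusion fails.
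\end{remark}

The proof in~\cite{chenwu} is the only earlier one we know. It opens nodes between $n$ spheres and solves $12n$ real equations by repeated use of the Implicit Function Theorem, expanding the fluxes in the neck parameters along the way. It treats finite stacks, and periodic stacks for which certain quantities $K_k$ do not vanish. We work directly on the given surface, and so need neither the construction nor these restrictions. The construction also gives existence results, which are not part of Theorem~\ref{thm:main} and which we do not revisit.

\subsection{Stacks over a non-triangular lattice}

The lattice enters only through the following elementary fact, a variant of~\cite[Lemma~2]{chenwu}.

\begin{lemma}\label{lem:lattice}
Up to order and signs, a non-triangular lattice in $\R^2$ has at most one basis consisting of two vectors of equal length.
\end{lemma}

Over such a lattice, the ends of all Scherk surfaces take the same two directions.

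\subsection{Stacks with two directions}

It therefore suffices to prove the next statement, in which the lattice is arbitrary.

\begin{theorem}\label{thm:two}
In the setting of Theorem~\ref{thm:main}, suppose that the ends of all Scherk limits in \textup{(H)} take the same two directions. Then, for all small $\varepsilon$, the surface $\sM_\varepsilon$ is a Scherk surface, a KMR example or a Meeks surface.
\end{theorem}

The proof has two steps. First, $\sM_\varepsilon$ inherits from $\sS$ a translational symmetry by a half-period. Otherwise $\sS$ would carry a nonzero bounded Jacobi field that is even under this translation, whereas all its bounded Jacobi fields are odd. It follows that all necks have the same flux. Second, consecutive pieces of the stack have exactly opposite Weierstrass data. Otherwise the equality of fluxes would make a polynomial of degree $12$ divide a nonzero polynomial of degree at most $8$.

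Several ideas are borrowed. Comparing fluxes at different levels is the mechanism of~\cite{chenwu}. The half-period also appears there, at the end of the argument, as a consequence of uniqueness in the Implicit Function Theorem. Extracting a Jacobi field from two nearby surfaces is standard, and so is excluding it by symmetry; see~\cite{kapouleas} for the latter on singly periodic Scherk surfaces. The study of bounded Jacobi fields through the Gauss map follows Montiel and Ros~\cite{montielros}. The second step is closest to the local uniqueness arguments of Meeks, P\'erez and Ros~\cite{mpr} and of P\'erez, Rodr\'iguez and Traizet~\cite{prt}. They also view each neck as a double cover of a disk under the Gauss map, and then apply the Inverse Function Theorem to a period map.

\medskip

Section~\ref{sec:models} recalls the Weierstrass data of the three families. Section~\ref{sec:stack} cuts $\sM_\varepsilon$ into pieces and necks and carries out the two steps, in Propositions~\ref{prop:half} and~\ref{prop:square}. Section~\ref{sec:proofs} proves Lemma~\ref{lem:lattice} and the two theorems.

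\section{Scherk, KMR and Meeks surfaces}\label{sec:models}

Consider an oriented non-flat minimal surface with unit normal $N$ and stereographically projected Gauss map $g$. We write its Weierstrass parameterization as $\re\int\Phi$, with
\[
  \Phi=\big(1-g^2,\ \ii(1+g^2),\ 2g\big)\,\frac{dg}{W}.
\]
Since $\Phi$ has no zeros, the function $W$ is holomorphic wherever $g$ is finite. At a simple pole of $g$, the function $W/g^4$ is holomorphic and nonzero. Along a closed curve, the real part of $\int\Phi$ is the period and the imaginary part is the flux.

On the Scherk surface~\eqref{eq:scherk}, translation by the \emph{half-period} $v_0=\pi(\bT_1+\bT_2)$ changes the sign of $e^{x_3}\cos t-\cos s$. So it preserves $\sS$ and reverses $N$. The tangent plane is horizontal only at the origin and at $v_0$. We orient $\sS$ so that $g=0$ at the origin. Then $g$ maps $\sS$ conformally onto $\hat\C\setminus\{p_1,p_2,p_3,p_4\}$, where the $p_j$ are the normals at the ends and form two antipodal pairs on the unit circle. The form $\Phi$ has simple poles at the ends, so
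\[
  W=P(g),\qquad\text{where $P$ is a quartic polynomial with roots $p_1,\dots,p_4$.}
\]
Exchanging $\bT_1$ and $\bT_2$ gives the surface $-\sS$, for which $W=-P(g)$.

Now suppose that a complete minimal surface is invariant under a translation $\varrho$ that reverses $N$, and that
\begin{equation}\label{eq:octic}
  W^2=Q(g)\qquad\text{for a polynomial $Q$ of degree $8$.}
\end{equation}
From $g\circ\varrho=-1/\bar g$ and $\varrho^*\Phi=\overline\Phi$ we get $W\circ\varrho=-\overline W/\bar g^4$, and hence
\[
  g^8\,\overline{Q(-1/\bar g)}=Q(g).
\]
So the roots of $Q$ come in antipodal pairs, and they determine $Q$ up to a real factor. They therefore determine the surface up to translation, homothety and conjugation. Our three families are given by such data.
\begin{enumerate}
\item[(i)] \emph{Eight simple roots.} The two conjugate surfaces are triply periodic of genus $3$. This is the definition of the Meeks family~\cite[Theorem~7.1]{meeks}; see also~\cite[Section~1]{chenweber}.
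\item[(ii)] \emph{Four simple roots and two double roots.} Rotate the double roots to $0$ and $\infty$ and put $w=W/g$. Then $w^2$ is a quartic in $g$ with antipodal roots, and $\Phi_3=2\,dg/w$ is a holomorphic differential on the resulting torus. These are the data of the KMR examples, a family closed under conjugation~\cite[Sections~1 and~3]{prt}.
\item[(iii)] \emph{Four double roots.} Two antipodal pairs lie on a great circle, so after a rotation $Q$ is a real multiple of $P^2$ for some Scherk surface. We obtain a Scherk surface or its conjugate, and the latter is only singly periodic.
\end{enumerate}

\section{Analysis of a stack}\label{sec:stack}

In this section we assume the hypotheses of Theorem~\ref{thm:two}, take $\varepsilon$ small, and write $\sM=\sM_\varepsilon$. Limits are taken as $\varepsilon\to0$, and we pass to subsequences freely in arguments by contradiction.

\subsection{Pieces and necks}

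By (H), some horizontal section of $\sM$ is transverse and consists of two homologous curves. Every loop in the ambient space is homotopic to a loop at that height, so it meets $\sM$ an even number of times. Thus $\sM$ is two-sided, and we choose a normal $N$.

The height $x_3$ has a critical point on $\sM$. Otherwise $\sM$ would be the product of that section with $\R$, which is disconnected. Translating a critical point to the origin gives a limit with a horizontal tangent plane, so at least one Scherk limit occurs. After a fixed scaling, all Scherk limits are translates of $\sS$ or $-\sS$, with $\sS$ as in~\eqref{eq:scherk}.

Let $a_1,a_2$ be the basis of $\Gamma_\varepsilon$ that converges to $2\pi\bT_1,2\pi\bT_2$. Fix $\delta>0$ such that the disks $D_j=\{|g-p_j|<\delta\}$ have disjoint closures. For $0<r\le\delta$ put
\[
  \Omega_r=\hat\C\setminus\bigcup_{j=1}^4\{|g-p_j|<r\}.
\]
Let $o_k$, $k\in I$, be the zeros of $g$ on $\sM$, ordered by their heights $h_k$. Here $I$ is a finite or infinite interval of integers.

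\begin{proposition}\label{prop:pieces}
The set $I$ is nonempty. After a shift of the labels, the following hold uniformly in $k$.
\begin{enumerate}
\item[(a)] $\sM-o_k\to(-1)^k\sS$ and $h_{k+1}-h_k\to\infty$.
\item[(b)] Fix a large constant $L$, and call each component of $\{|x_3-h_k|\ge L\text{ for all }k\}$ a \emph{gap}. In each gap, $\sM$ consists of two annuli with a common period $a_1$ or $a_2$. They are graphs of slope at most $1/2$ over the vertical plane containing that period.
\item[(c)] Fix $r$, and let $\varepsilon$ be small depending on $r$. Then $g$ maps a compact domain containing $o_k$ bijectively onto $\Omega_r$. On this domain $W=W_k(g)$, and $W_k/P\to(-1)^k$ uniformly on $\Omega_r$.
\item[(d)] Let $\Sigma_k$ be this domain for $r=\delta$. Its boundary circle over $\partial D_j$ borders an annulus of one of two kinds. A \emph{neck} joins $\Sigma_k$ to $\Sigma_{k-1}$ or $\Sigma_{k+1}$, and $g$ makes it a branched double cover of $D_j$. An \emph{end} goes to infinity, and then $W_k$ extends holomorphically to $D_j$.
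\end{enumerate}
\end{proposition}

\begin{proof}
If $y\in\sM$ is a critical point of $x_3$, every limit of $\sM-y$ is a Scherk surface. On a Scherk surface $g$ has a single, simple zero, and both critical points lie at its height. Hence every critical value of $x_3$ is within $o(1)$ of some $h_k$, and in particular $I\ne\emptyset$. It also follows that $h_{k+1}-h_k\to\infty$ and that every limit of $\sM-o_k$ is $\sS$ or $-\sS$.

There is no critical point between the heights $h_k+1$ and $h_{k+1}-1$. So $\sM$ consists there of two annuli with a common period $a_i$. They continue the upward ends of the $k$-th piece and the downward ends of the next. These ends are thus parallel, so $\sS$ and $-\sS$ alternate. This proves (a), and (c) follows from (a). In the same way, $\sM$ consists of two annuli below a first piece and above a last one.

Let $y$ be a point on one of these annuli whose distance from every level $h_k$ tends to infinity. A limit of $\sM-y$ has no zero of $g$, so it is a pair of planes. These planes are parallel to $\bT_i$, because the period is $a_i$. Hence, if $L$ is large and $\varepsilon$ is small, the normal throughout the gap is as close as we wish to a horizontal normal of $\bT_i$. Each annulus in the gap then projects to the vertical cylinder of period $a_i$ by a covering of degree one. This proves (b).

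For the same reason, and by (a), each component of $\sM\setminus\bigcup_k\Sigma_k$ is an annulus that $g$ maps into a single $D_j$. Each of its boundary circles is mapped bijectively onto $\partial D_j$. If there are two boundary circles, then $g$ has degree two. If there is only one, then $x_3$ is a proper harmonic function on the closure of the annulus. The annulus is then conformally a punctured disk, and $\Phi_3$ has a simple pole at the puncture. The bounded function $g$ extends across the puncture and has degree one, and $W=2g\,dg/\Phi_3$ extends holomorphically. This proves (d).
\end{proof}

\subsection{The half-period}

Put $v=(a_1+a_2)/2$, so that $v\to v_0$.

\begin{proposition}\label{prop:half}
For small $\varepsilon$ we have $\sM+v=\sM$. This translation reverses $N$ and exchanges the two annuli in each gap.
\end{proposition}

\begin{proof}
For $x\in\sM$ let $d(x)=\dist(x,\sM+v)$, and put
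\[
  m=\sup\{d(x)\mid |x_3-h_k|\le L\text{ for some }k\}.
\]
Then $m\to0$ by Proposition~\ref{prop:pieces}(a). We first show that
\begin{equation}\label{eq:dist}
  d\le 2m\qquad\text{on all of }\sM.
\end{equation}

Consider a gap, say with period $a_1$. Its two annuli lift to disjoint graphs $\dots<f_0<f_1<\cdots$ in $\R^3$. We choose the positive side so that $a_2$ carries $f_i$ to $f_{i+2}$. Let $\tilde f_i$ be the translate of $f_{i-1}$ by $v$, and put $w=\tilde f_i-f_i$. This function is $a_1$-periodic. It is bounded, since $f_{i-1}<f_i<f_{i+1}$ and the slopes are bounded.

On the ends of $\pm\sS$, the half-period carries each sheet to the next. So along the boundary of the gap, $\tilde f_i$ is the sheet of $\sM+v$ nearest to $f_i$, and the slope bound gives $|w|\le2d\le2m$ there. As a difference of minimal graphs of bounded slope, $w$ solves a uniformly elliptic equation $\operatorname{div}(B\nabla w)=0$. The maximum principle gives $d\le|w|\le2m$ in the whole gap.

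The maximum principle applies to an unbounded gap as well. Indeed, test the equation with $\chi^2(\pm w-2m)^+$, where $\chi$ falls linearly from $1$ to $0$ over a height $R$. Since $w$ is bounded, this gives $\int\chi^2|\nabla(\pm w-2m)^+|^2=O(1/R)$, and we let $R\to\infty$. So~\eqref{eq:dist} holds.

Now suppose that $m>0$ along a sequence $\varepsilon\to0$. Choose $k$ such that $d\ge m/2$ at some point with $|x_3-h_k|\le L$, and move $o_k$ to the origin. Then $\sM$ and $\sM+v$ have the same limit, say $\sS$. On larger and larger compact sets, $\sM+v$ is the normal graph over $\sM$ of a function $u$ with $|u|=(1+o(1))d$. Both surfaces are minimal, so $u$ solves a homogeneous linear elliptic equation whose coefficients converge to those of the Jacobi equation of $\sS$. By~\eqref{eq:dist} and elliptic estimates, $u/m$ converges to a bounded Jacobi field $u_0$ on $\sS$. The choice of $k$ ensures that $u_0\not\equiv0$.

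The field $u_0$ is even under the half-period. To see this, let $x\in\sM$ and put $y=x+u(x)N(x)+v$. Then $y\in\sM+2v=\sM$, while $y-u(x)N(x)=x+v$ lies on $\sM+v$. Since $N(y)=-N(x)+o(1)$, we get $u(y)=(1+o(1))u(x)$. In the limit,
\[
  u_0(x+v_0)=u_0(x).
\]

On the other hand, the Gauss map turns $u_0$ into a bounded solution of $\Delta u_0+2u_0=0$ on the unit sphere minus four points. The singularities are removable, so $u_0$ is a spherical harmonic of degree one. That is, $u_0=\langle c,N\rangle$ for some $c\in\R^3$. As $v_0$ reverses $N$, the field $u_0$ is odd, a contradiction.

Hence $m=0$, and $\sM+v=\sM$ by~\eqref{eq:dist}. The other two assertions hold on $\pm\sS$, and so they hold on $\sM$.
\end{proof}

\subsection{Balance of fluxes}

\begin{proposition}\label{prop:balance}
For small $\varepsilon$, whenever $k,k+1\in I$, we have
\[
  \int_{\partial D_j}g^l\Big(\frac1{W_k}+\frac1{W_{k+1}}\Big)dg=0,
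  \qquad 1\le j\le4,\quad l=0,1,2.
\]
\end{proposition}

\begin{proof}
Let $\gamma_k$ be the boundary circle of $\Sigma_k$ over $\partial D_j$, with the boundary orientation. The claim is that $\int_{\gamma_k}\Phi+\int_{\gamma_{k+1}}\Phi=0$. The real part of this sum lies in $\Gamma_\varepsilon$ and tends to $0$ by Proposition~\ref{prop:pieces}(c), so it vanishes.

The imaginary part is the flux out of $\Sigma_k$ through $\gamma_k$ plus the flux out of $\Sigma_{k+1}$ through $\gamma_{k+1}$. The total upward flux $F$ through a horizontal section does not depend on the height. By Proposition~\ref{prop:half}, every neck and every end carries the upward flux $F/2$. By Proposition~\ref{prop:pieces}(a), one of $\gamma_k,\gamma_{k+1}$ leads upwards from its piece and the other leads downwards. The imaginary part is therefore $F/2-F/2=0$.
\end{proof}

\subsection{The Weierstrass data are algebraic}

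\begin{proposition}\label{prop:square}
For small $\varepsilon$ we have $W_{k+1}=-W_k$ whenever $k,k+1\in I$. Moreover, $W^2=Q(g)$ on $\sM$, where $Q$ is a polynomial of degree $8$ with two roots in each $D_j$, counted with multiplicity.
\end{proposition}

\begin{proof}
Put
\[
  \mu=\sup_{k,\,k+1\in I}\ \max_{\partial\Omega_\delta}|W_k+W_{k+1}|,
\]
with $\mu=0$ if $I$ has one element. This is finite by Proposition~\ref{prop:pieces}(c). Below, $C$ denotes positive constants that are independent of $k$, $\varepsilon$ and $r$, provided that $\varepsilon$ is small depending on $r$.

Suppose that a neck joins $\Sigma_k$ to $\Sigma_{k'}$ over $D_j$. The function $W$ takes two values on the neck above each point of $D_j$. Their sum $\sigma$ and their product $\tau$ are holomorphic on $\overline{D_j}$, and $\sigma=W_k+W_{k'}$ on $\partial D_j$. Hence
\begin{equation}\label{eq:quadratic}
  W_k^2=\sigma W_k-\tau\quad\text{on }\overline{D_j}\cap\Omega_r,
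  \qquad |\sigma|\le\mu\quad\text{on }\overline{D_j}.
\end{equation}
For an end, the same holds with $\sigma=0$ and $\tau=-W_k^2$. In both cases $|W_k|\le2|P|\le C$ on $\overline{D_j}\cap\Omega_r$. So on this set, $W_k^2$ is within $C\mu$ of a function holomorphic on the whole disk.

Suppose that $\mu>0$ along a sequence $\varepsilon\to0$. Choose $k$ such that $|W_k+W_{k+1}|\ge\mu/2$ somewhere on $\partial\Omega_\delta$, and put
\[
  E=\frac{W_k^2-W_{k+1}^2}{\mu}=\frac{W_k+W_{k+1}}{\mu}\,(W_k-W_{k+1}).
\]
We may assume that the parity of $k$ is constant. Then $W_k-W_{k+1}\to\pm2P$, so
\[
  1/C\le\max_{\partial\Omega_\delta}|E|\le C.
\]
The maximum principle for $E/P^2$ gives $|E|\le C|P|^2$ on $\Omega_\delta$. On $\overline{D_j}\cap\Omega_r$, equation~\eqref{eq:quadratic} for $k$ and for $k+1$ shows that $E$ is within $C$ of a function holomorphic on $\overline{D_j}$. That function is bounded by $C$ on $\partial D_j$, hence on $D_j$. So $|E|\le C$ on $D_j\cap\Omega_r$.

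Since $r$ is arbitrary, Montel's theorem gives a locally uniform limit $E_0\not\equiv0$ of $E$ on $\C\setminus\{p_1,\dots,p_4\}$. It is bounded near each $p_j$ and is $O(|g|^8)$ at infinity. Thus $E_0$ is a nonzero polynomial of degree at most $8$. On each circle $\partial D_j$ we have
\[
  \frac1\mu\Big(\frac1{W_k}+\frac1{W_{k+1}}\Big)
  =\frac{E}{W_kW_{k+1}(W_k-W_{k+1})}
  \longrightarrow\mp\frac{E_0}{2P^3}.
\]
By Proposition~\ref{prop:balance}, the residue of $(g-p_j)^lE_0/P^3$ at $p_j$ vanishes for $l=0,1,2$. But $E_0/P^3$ has a pole of order at most $3$ at $p_j$, so it has no pole there at all. Hence $P^3$, of degree $12$, divides $E_0$. This is a contradiction.

So $\mu=0$, which is the first assertion. Now $\sigma=0$ in~\eqref{eq:quadratic}, so $W_k^2$ extends holomorphically to every $D_j$. Since $W_k^2/P^2$ is finite and nonzero at infinity, the extension is a polynomial $Q$ of degree $8$. It is close to $P^2$ on $\partial D_j$, so it has two roots in $D_j$ by Rouch\'e's theorem. The identity $W^2=Q(g)$ holds on $\Sigma_k$, and therefore on the connected surface $\sM$.
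\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Why the triangular lattice is special}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
Let $(a,b)$ and $(c,d)$ be two such bases of a lattice. We may assume that $|c|=|d|\le|a|=|b|=1$ and that $\lambda=\langle a,b\rangle\in[0,1)$. Let $m,n$ be integers. If $mn>0$, then $|ma+nb|>1$. If $mn<0$, then
\[
  |ma+nb|^2=(m+n)^2+2(1-\lambda)|mn|,
\]
which exceeds $1$ unless $m=-n$. So the primitive vectors $c$ and $d$ are among $\pm a$, $\pm b$ and $\pm(a-b)$. They are independent, so one of them is $\pm a$ or $\pm b$, and both have length $1$. Either the two bases agree up to order and signs, or $|a-b|=1$ and the lattice is triangular.
\end{proof}

\subsection{Only the known examples remain}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\varepsilon$ be small. By Proposition~\ref{prop:half}, the surface $\sM_\varepsilon$ is invariant under a translation that reverses $N$. By Proposition~\ref{prop:square}, it satisfies~\eqref{eq:octic}, and the roots of $Q$ are at most double. The double roots come in antipodal pairs, so there are $0$, $2$ or $4$ of them. These are the cases (i), (ii) and (iii) of Section~\ref{sec:models}. The singly periodic surface in (iii) is excluded, because $\sM_\varepsilon$ has two independent periods. Hence $\sM_\varepsilon$ is a Meeks surface, a KMR example or a Scherk surface.
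\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The periods at the ends of a Scherk limit form a basis of $\Gamma_0$ with two vectors of equal length. If $\Gamma_0$ is not triangular, Lemma~\ref{lem:lattice} shows that all Scherk limits have their ends in the same two directions. So Theorem~\ref{thm:two} applies.
\end{proof}

\begin{remark}
The number of pieces can be read from $Q$. An end over $D_j$ makes $Q$ a square on $D_j$, so the root there is double. A neck over $D_j$ is connected and has opposite values of $W$ on its two sheets, so $Q$ is not a square on $D_j$ and the roots there are simple. Necks and ends therefore never lie over the same disk. It follows that the stack has one piece in case (iii) and two pieces in case (ii). In case (i) we have $I=\Z$, and $W_{k+2}=W_k$ shows that the stack repeats after two pieces.
\end{remark}

\end{document}
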